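\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[left=1.25in, right=1.25in, top=1.25in, bottom=1.25in]{geometry}
\usepackage{microtype}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tR}{\widetilde{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[A Fibonacci factorization conjecture]{A proof of a Fibonacci factorization conjecture of Chen, Fan, Guo, and Zhong}
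\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Chen, Fan, Guo, and Zhong (2013) that the $\tR$-polynomial of every Bruhat interval below $34\cdots n\,12$ is a product of Fibonacci polynomials. More generally, such a factorization holds below every element having a reduced word that uses no generator more than twice if and only if the Coxeter graph is a disjoint union of paths.
\end{abstract}

\maketitle

\section{Introduction}

Closed formulas for the $R$-polynomials of Kazhdan and Lusztig \cite{KL} are known only for special Bruhat intervals. In the symmetric group, Marietti \cite{Marietti} found a product formula for all intervals below a transposition. Pagliacci \cite{Pagliacci} expressed the $\tR$-polynomial of the interval $[e,\,34\cdots n\,12]$ through a Fibonacci polynomial, and Plaza \cite{Plaza} later obtained this and other formulas using light leaves.

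Chen--Fan--Guo--Zhong \cite{CFGZ} extended Pagliacci's formula to intervals with the same top element and an arbitrary bottom element. They conjectured that, when the top element is lowered as well, the result is always a \emph{product} of Fibonacci polynomials.

We prove their conjecture for a larger class of elements, which also contains the transpositions, and for all Coxeter groups whose graph is a path. We also show that, among connected Coxeter graphs, only paths have this property.

\section{On Fibonacci factorizations for \texorpdfstring{$\tR$}{R-tilde}-polynomials}

Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$ and Bruhat order $\leq$. The polynomials $\tR_{u,v}\in\mathbb{N}[q]$ vanish unless $u\leq v$, satisfy $\tR_{v,v}=1$, and obey the descent recurrence \cite[Prop.~5.3.2]{BB}: if $s\in S$ and $vs<v$, then
\begin{equation}\label{eq:descent}
\tR_{u,v}=\begin{cases}\tR_{us,vs} & \text{if } us<u,\\ \tR_{us,vs}+q\,\tR_{u,vs} & \text{if } us>u.\end{cases}
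\end{equation}

The \emph{Fibonacci polynomials} are given by
\[
f_0=0,\qquad f_1=1,\qquad f_{k+1}=qf_k+f_{k-1}.
\]
A \emph{Fibonacci product} is a finite product of polynomials $f_k$ with $k\geq1$. Since $f_2=q$, arbitrary powers of $q$ are allowed as factors. The normalization in \cite{CFGZ} is $F_0=F_1=1$ and $F_k(x)=F_{k-1}(x)+xF_{k-2}(x)$; the two are related by $f_{k+1}(q)=q^kF_k(q^{-2})$. The following conjecture was verified in \cite{CFGZ} for $n\leq 9$.

\begin{conjecture}[Chen--Fan--Guo--Zhong {\cite[Conj.~2.8]{CFGZ}}]\label{conj:CFGZ}
If $u\leq v\leq 34\cdots n\,12$ in $S_n$, then $\tR_{u,v}=q^{g}\prod_i F_{h_i}(q^{-2})$ for some nonnegative integers $g,h_1,h_2,\ldots$.
\end{conjecture}

Call a word in $S$ \emph{$2$-repeating} if no generator occurs in it more than twice. Call $v\in W$ \emph{$2$-repeating} if at least one of its reduced words is.

\begin{theorem}\label{thm:main}
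The following are equivalent.
\begin{enumerate}
\item[(a)] The Coxeter graph of $(W,S)$ is a disjoint union of paths, with arbitrary edge labels.
\item[(b)] For every $2$-repeating $v\in W$ and every $u\leq v$, the polynomial $\tR_{u,v}$ is a Fibonacci product.
\end{enumerate}
In particular, Conjecture~\ref{conj:CFGZ} is true.
\end{theorem}

For the last assertion, note that $34\cdots n\,12$ has the $2$-repeating reduced word
\[
s_2s_1\,s_3s_2\,\cdots\,s_{n-1}s_{n-2}.
\]
By the subword property, every $v$ below it is $2$-repeating. The theorem also covers permutations such as $4321=s_1s_3s_2s_1s_3s_2$, and applies in types $B_n$, $F_4$, $H_3$, $H_4$, and $\widetilde{C}_n$, among others.

The roots of $f_k$ are $2i\cos(j\pi/k)$ for $1\leq j<k$. Together with Newton's inequalities, this gives the following consequence.

\begin{corollary}
Suppose that the Coxeter graph is a disjoint union of paths, that $v$ is $2$-repeating, and that $u\leq v$. Then all roots of $\tR_{u,v}$ lie on the imaginary axis and have modulus less than $2$, and its nonzero coefficients form a log-concave sequence.
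\end{corollary}

There is a simple test for recognizing Fibonacci products. For a graph $\Gamma$, let $I(\Gamma;x)$ be the generating function of its independent sets by size. For $k\geq1$, the polynomial $F_k(x)$ is $I(\Gamma;x)$ for the path $\Gamma$ on $k-1$ vertices. A Fibonacci product of degree $d$ therefore equals $q^dI(\Gamma;q^{-2})$ for some disjoint union of paths $\Gamma$. The coefficients of $x$ and $x^2$ in $I(\Gamma;x)$ determine the numbers of vertices and edges of $\Gamma$.

\begin{example}
Three occurrences of a generator cannot be allowed in Theorem~\ref{thm:main}. The longest element $w_0\in S_5$ has the reduced word $(s_1s_3s_2s_4)^2s_1s_3$, and
\[
\tR_{e,w_0}=q^{10}+6q^8+10q^6+5q^4+q^2.
\]
If this were a Fibonacci product, then $\Gamma$ would have $6$ vertices and $\binom62-10=5$ edges, so it would be a single path. That path has no independent set of size $4$, whereas the term $q^2$ requires one.
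\end{example}

\section{Proof of Theorem~\ref{thm:main}}

We work in the Hecke algebra, as in the original definition of the $R$-polynomials \cite{KL}, and remove one generator at a time from an end of the Coxeter graph. To make the induction close, we allow non-reduced words in which the end generator is raised to a power.

\subsection*{The Hecke algebra}
Let $\cH$ be the $\mathbb{Z}[q]$-algebra with basis $\{H_w\}_{w\in W}$ in which $H_xH_y=H_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$, and $H_s^2=1-qH_s$ for $s\in S$. Set
\[
G_s=H_s+q=H_s^{-1}.
\]
For a word $\bv$ in $S$, let $G_{\bv}$ be the corresponding product of the $G_s$. We have $H_uG_s=H_{us}$ if $us<u$, and $H_uG_s=H_{us}+qH_u$ otherwise. Comparing with \eqref{eq:descent} shows that
\begin{equation}\label{eq:R}
G_{\bv}=\sum_{u\in W}\tR_{u,v}\,H_u \qquad\text{if $\bv$ is a reduced word for $v$.}
\end{equation}
Induction on $k\geq 0$ gives
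\begin{equation}\label{eq:power}
G_s^k=f_{k+1}+f_kH_s.
\end{equation}

For $I\subseteq S$, let $W_I$ be the parabolic subgroup and $\cH_I$ the span of the $H_w$ with $w\in W_I$. We use two standard facts about double cosets. First, each double coset $W_IdW_J$ contains a unique element with no left descent in $I$ and no right descent in $J$. This \emph{minimal representative} is below every element of the double coset in Bruhat order. Second, if $X\in\cH_I$ and $Y\in\cH_J$, then $XH_dY$ is supported on $W_IdW_J$. Here the \emph{support} of an element of $\cH$ is the set of $w$ such that $H_w$ has a nonzero coefficient.

Call an element of $\cH$ \emph{good} if each of its nonzero coefficients is a Fibonacci product. The following operations preserve goodness:
\begin{enumerate}
\item multiplying by some $f_k$, or adding good elements with disjoint supports;
\item replacing $X$ by $H_wX$, provided that $\ell(wz)=\ell(w)+\ell(z)$ for all $z$ in the support of $X$;
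\item multiplying a good element of $\cH_I$ by a good element of $\cH_J$, where $I\cap J=\emptyset$;
\item applying the anti-automorphism $H_w\mapsto H_{w^{-1}}$, which sends $G_{\bv}$ to the element associated with the reversed word.
\end{enumerate}
For (3), observe that the map $(x,y)\mapsto xy$ on $W_I\times W_J$ is injective and length-additive.

\subsection*{Paths}
By \eqref{eq:R}, to prove (a)$\Rightarrow$(b) it suffices to show that $G_{\bv}$ is good for every $2$-repeating word $\bv$. Generators in different components commute, so by (3) we may assume that the Coxeter graph is a single path $s_1,s_2,\ldots,s_n$. Put $W_j=\langle s_j,\ldots,s_n\rangle$, which is trivial for $j>n$.

A word is \emph{admissible} for $W$ if it has the form
\begin{equation}\label{eq:admissible}
\bx\,s_1^{\,k}\,\by\,s_1^{\,l}\,\bz,\qquad k,l\geq0,\quad \min(k,l)\leq1,
\end{equation}
where $\bx\by\bz$ is a $2$-repeating word in $s_2,\ldots,s_n$. Admissibility for $W_2$ is defined in the same way, with $s_2$ in the role of $s_1$. Every $2$-repeating word is admissible, and so is every subword of an admissible word. It is therefore enough to prove the following.

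\begin{proposition}\label{prop:good}
If $\bv$ is admissible, then $G_{\bv}$ is good.
\end{proposition}

We argue by induction on $n$. The case $n=1$ is \eqref{eq:power}. From now on, let $n\geq2$ and assume the proposition for $W_2$.

Write $c_j=s_js_{j-1}\cdots s_1$. This element has only one reduced word, so its only left descent is $s_j$ and its only right descent is $s_1$. In particular $\ell(c_jz)=\ell(c_j)+\ell(z)$ for $z\in W_2$. By (2) and the inductive hypothesis,
\begin{equation}\label{eq:cj}
H_{c_j}G_{\bb}\ \text{ is good whenever $\bb$ is admissible for $W_2$.}
\end{equation}

\begin{lemma}\label{lem:chain}
Let $1\leq j\leq n$, let $\ba$ be a word in $s_{j+1},\ldots,s_n$, and let $\bb$ be a word in $s_2,\ldots,s_n$. Suppose that $\ba\bb$ is admissible for $W_2$, and, if $j=1$, that it is $2$-repeating. Then $G_{\ba}H_{c_j}G_{\bb}$ is good.
\end{lemma}

\begin{proof}
We use downward induction on $j$. If $j=n$, then $\ba$ is empty and \eqref{eq:cj} applies. Otherwise put $r=s_{j+1}$. This letter occurs at most twice in $\ba\bb$, and the letters $s_{j+2},\ldots,s_n$ commute with $s_1,\ldots,s_j$.

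If $r$ does not occur in $\ba$, then $G_{\ba}H_{c_j}G_{\bb}=H_{c_j}G_{\ba\bb}$, which is good by \eqref{eq:cj}.

If $r$ occurs once in $\ba$, write $\ba=\ba_1r\ba_2$. Expanding $G_r=q+H_r$ gives
\[
G_{\ba}H_{c_j}G_{\bb}=q\,G_{\ba_1}H_{c_j}G_{\ba_2\bb}+G_{\ba_1}H_{c_{j+1}}G_{\ba_2\bb}.
\]
The first summand is good by the preceding case, and the second by the lemma for $j+1$. They are supported on $W_{j+2}\,c_j\,W_2$ and $W_{j+2}\,c_{j+1}W_2$, respectively. These double cosets are disjoint, since $c_j$ and $c_{j+1}$ are their minimal representatives. Hence the sum is good.

If $r$ occurs twice in $\ba$, then it does not occur in $\bb$. Let $\bb'$ be the subword of $\bb$ on the letters $s_2,\ldots,s_j$, and $\bb''$ the subword on the letters $s_{j+2},\ldots,s_n$. Then
\[
G_{\ba}H_{c_j}G_{\bb}=G_{\ba\bb''}\cdot H_{c_j}G_{\bb'}.
\]
The first factor is good by the proposition for $W_2$ and involves only $s_{j+1},\ldots,s_n$. The second is good by \eqref{eq:cj} and involves only $s_1,\ldots,s_j$. Their product is good by (3).
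\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Write $s=s_1$ and $t=s_2$, and let $m\geq3$ be the order of $st$, possibly infinite. Let $\bv$ be as in \eqref{eq:admissible}. We repeatedly use the fact that $s$ commutes with every generator except $t$.

\smallskip
\emph{Case 1: $\min(k,l)=0$, or $t$ does not occur in $\by$.} The occurrences of $s$ can be brought together, so for some factorization $\bx\by\bz=\ba\bb$ we have
\[
G_{\bv}=G_{\ba}G_s^{k+l}G_{\bb}=f_{k+l+1}\,G_{\ba\bb}+f_{k+l}\,G_{\ba}H_sG_{\bb}.
\]
The first summand is good by the inductive hypothesis, and the second by Lemma~\ref{lem:chain} with $j=1$. Their supports lie in the disjoint sets $W_2$ and $W_2sW_2$.

\smallskip
\emph{Case 2: $t$ occurs in neither $\bx$ nor $\bz$.} The element $G_{\bx\by\bz}=\sum_{w\in W_2}p_wH_w$ is good by the inductive hypothesis, and
\[
G_{\bv}=G_s^k\,G_{\bx\by\bz}\,G_s^l=\sum_{w\in W_2}p_w\,G_s^kH_wG_s^l.
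\]
Each $w\in W_2$ is the minimal representative of $\langle s\rangle w\langle s\rangle$, so the summands have disjoint supports. If $sw=ws$, then
\[
G_s^kH_wG_s^l=f_{k+l+1}H_w+f_{k+l}H_{sw}.
\]
If $sw\neq ws$, then $\ell(sws)=\ell(w)+2$ by the exchange condition, and
\[
G_s^kH_wG_s^l=f_{k+1}f_{l+1}H_w+f_kf_{l+1}H_{sw}+f_{k+1}f_lH_{ws}+f_kf_lH_{sws},
\]
where the four basis elements are distinct. Thus every summand is good.

\smallskip
\emph{Case 3: neither of the previous cases applies.} Now $\min(k,l)=1$, and $t$ occurs once in $\by$ and once in one of $\bx,\bz$. By (4) we may assume that the latter is $\bz$. Write $\by=\by_1t\by_2$, and set $\ba=\bx\by_1$ and $\bb=\by_2\bz$. Then
\[
G_{\bv}=G_{\ba}\,\bigl(G_s^kG_tG_s^l\bigr)\,G_{\bb}.
\]
The word $\ba$ uses only $s_3,\ldots,s_n$, and $\bb$ contains $t$ exactly once. Hence $\ba\,t^i\,\bb$ is admissible for $W_2$ for every $i\geq0$.

Since $\min(k,l)=1$, we have $f_{k+1}f_{l+1}=qf_{k+l}$. Using this and \eqref{eq:power}, we compute
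\begin{align*}
G_s^kG_tG_s^l&=qG_s^{k+l}+G_s^kH_tG_s^l\\
&=\bigl(qf_{k+l+1}+f_{k+1}f_{l+1}H_t\bigr)+H_s\bigl(qf_{k+l}+f_kf_{l+1}H_t\bigr)+f_{k+1}f_lH_{ts}+f_kf_lH_{sts}\\
&=q\,G_t^{k+l}+f_{l+1}H_sG_t^k+f_l\bigl(f_{k+1}H_{ts}+f_kH_{sts}\bigr).
\end{align*}
Therefore
\begin{equation}\label{eq:three}
G_{\bv}=q\,G_{\ba t^{k+l}\bb}+f_{l+1}H_s\,G_{\ba t^k\bb}+f_l\,G_{\ba}\bigl(f_{k+1}H_{ts}+f_kH_{sts}\bigr)G_{\bb}.
\end{equation}
The first two summands are good by the inductive hypothesis and \eqref{eq:cj}. They are supported on $W_2=W_3W_2$ and $sW_2=W_3sW_2$, respectively.

If $m=3$, then $H_{sts}=H_{ts}H_t$, so the third summand of \eqref{eq:three} equals
\[
f_l\,G_{\ba}H_{ts}G_{t^k\bb}.
\]
This is good by Lemma~\ref{lem:chain} with $j=2$, and it is supported on $W_3\,ts\,W_2$. The elements $e,s,ts$ are minimal representatives of distinct $(W_3,W_2)$-double cosets, so $G_{\bv}$ is good.

If $m\geq4$, put $X=G_{\ba}H_{ts}G_{\bb}$, which is good by Lemma~\ref{lem:chain}. The third summand of \eqref{eq:three} is
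\[
f_lf_{k+1}X+f_lf_k\,H_sX,
\]
and these two terms are supported on $W_3\,ts\,W_2$ and $W_3\,sts\,W_2$. Since $sts$ now has only one reduced word, $e,s,ts,sts$ are minimal representatives of four distinct double cosets. It remains to check that $H_sX$ is good.

Let $z\in W_3\,ts\,W_2$. Then $z$ has a reduced word containing $s$ at most once, so $sts\not\leq z$ by the subword property. On the other hand, $sz\in W_3\,sts\,W_2$, so $sts\leq sz$. It follows that $sz>z$. Thus $H_sX$ is good by (2), and so is $G_{\bv}$.
\end{proof}

This proves (a)$\Rightarrow$(b).

\subsection*{Other graphs}
Suppose that the Coxeter graph is not a disjoint union of paths. Then it has an induced subgraph $\Delta$ that is either a cycle or the claw $K_{1,3}$. Let $J$ be the vertex set of $\Delta$, let $p=|J|$, and let $\bc$ be a word listing each element of $J$ once.

The word $\bc\bc$ is reduced. If $W_J$ is infinite, this follows from Speyer's theorem \cite{Speyer} that, in an infinite irreducible Coxeter group, every power of a word listing each generator once is reduced. Otherwise $W_J$ has type $D_4$, and $\bc\bc\bc$ is a reduced word for its longest element. Let $v$ be the $2$-repeating element represented by $\bc\bc$.

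For $K\subseteq J$, let $c_K$ be the product of the elements of $K$ in the order given by $\bc$. Then $G_{\bc}=\sum_{K\subseteq J}q^{p-|K|}H_{c_K}$. The coefficient of $H_e$ in $H_xH_y$ is $1$ if $xy=e$ and is $0$ otherwise. Moreover, $c_K=c_L^{-1}$ if and only if $K=L$ and the elements of $K$ commute pairwise. Hence \eqref{eq:R} gives
\[
\tR_{e,v}=q^{2p}\,I(\Delta;q^{-2}).
\]
If this were a Fibonacci product, some disjoint union of paths $\Gamma$ would satisfy $I(\Gamma;x)=I(\Delta;x)$. It would then have as many vertices and as many edges as $\Delta$. For a cycle this is impossible, since $\Gamma$ has fewer edges than vertices. For the claw, $\Gamma$ would be the path on four vertices, which, unlike the claw, has no independent set of size three. Thus (b) fails, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section*{Statement on AI use}
The proofs and the text of this note were produced by an AI system. No computer algebra was used, and no step of the proof depends on a machine computation.

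\end{document}
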